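\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title[Decomposition of multicorrelation sequences]{A short proof of the decomposition of multicorrelation sequences under ergodicity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Ferr\'e Moragues: if $T_1,\dots,T_d$ commute and all the $T_i$ and $T_iT_j^{-1}$, $i\neq j$, are ergodic, then $\int_X f_0\cdot T_1^nf_1\cdots T_d^nf_d\,d\mu$ differs by a nullsequence from a uniform limit of $d$-step nilsequences. The proof is an induction on $d$ built on an elementary Hilbert space argument. It rests on the Host--Kra theorem for one ergodic transformation and on the fact that nilsequences have a mean. It needs no structure theorem or convergence theorem for commuting transformations, no approximate decomposition, and no analysis of subnilmanifolds.
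\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the \emph{multicorrelation sequences}
\begin{equation}\label{multi}
a(n):=\int_X f_0\cdot T_1^nf_1\cdots T_d^nf_d\ d\mu,\qquad n\in\Z,
\end{equation}
where $T_1,\dots,T_d$ are commuting invertible measure preserving transformations of a probability space $(X,\mathcal B,\mu)$ and $f_0,\dots,f_d\in L^\infty(\mu)$. For $d=1$, the spectral theorem and Wiener's lemma split $a$ into an almost periodic part and a part that is negligible on average. For larger $d$, the two parts are described by the following notions.

\begin{definition}
A bounded sequence $u:\Z\to\C$ is a \emph{nullsequence} if the seminorm
\[
\|u\|_2:=\Big(\limsup_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}|u(n)|^2\Big)^{1/2}
\]
vanishes.
\end{definition}

\begin{definition}
Let $G$ be a nilpotent Lie group of step at most $d$, let $\Gamma$ be a discrete cocompact subgroup, and let $b\in G$. The space $Y=G/\Gamma$, with its Haar measure and the map $y\mapsto by$, is a \emph{$d$-step nilsystem}. The sequences $n\mapsto\phi(b^ny)$, with $\phi\in C(Y)$ and $y\in Y$, are the \emph{$d$-step nilsequences}.
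\end{definition}

Bergelson, Host and Kra \cite{bhk} showed that if $T_i=T^i$ with $T$ ergodic, then $a$ is a uniform limit of $d$-step nilsequences plus a nullsequence. Leibman treated polynomial iterates \cite{leibman10} and nonergodic $T$ \cite{leibman15}. For arbitrary commuting transformations, Frantzikinakis \cite{fra} proved that for every $\varepsilon>0$ there is a $d$-step nilsequence $\psi$ with $\|a-\psi\|_2\le\varepsilon$. The main theorem of Ferr\'e Moragues \cite{fm} makes this decomposition exact under ergodicity assumptions, and our purpose is to simplify its proof.

\begin{theorem}[Theorem 4.1 in \cite{fm}]\label{intro}
Let $d\in\N$, and assume that $T_i$ and $T_iT_j^{-1}$ are ergodic for all $i$ and all $j\ne i$. Then the sequence \eqref{multi} can be written as $a=a_{\mathrm{st}}+a_{\mathrm{er}}$, with $a_{\mathrm{st}}$ a uniform limit of $d$-step nilsequences and $a_{\mathrm{er}}$ a nullsequence.
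\end{theorem}

The proof in \cite{fm} (see \cite{dfks} for an extension) starts from Host's box seminorms \cite{host}. It then uses the structure theorem of Frantzikinakis and Kra \cite{frakra} to realize all the $T_i$ as translations of one nilmanifold. It ends with Leibman's theorem on integrals over translates of a subnilmanifold \cite{leibman10}, whose proof uses quantitative equidistribution.

Leng \cite{leng} later removed the ergodicity assumptions by way of finitary inverse theory. Recently, Andreevski and Hern\'andez \cite{ah} found a short argument that covers even polynomial iterates in nilpotent groups, with the step left unspecified. Their argument has two deep inputs. One is Walsh's norm convergence theorem \cite{walsh}. The other is the approximate decomposition of \cite{fra}, which in turn needs the inverse theorem for bounded sequences \cite{hk09} and a convergence theorem for commuting transformations.

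None of these results is used below. Besides van der Corput's inequality, we quote only the Host--Kra theorem for a single ergodic transformation and the existence of the mean of a nilsequence. The proofs in \cite{fm} and \cite{ah} depend on both of these as well.

The strategy is to write $a(n)=\langle f_0,g_n\rangle$ with $g_n=T_1^nf_1\cdots T_d^nf_d$. A seminorm estimate of the kind used in \cite{bhk,leibman10,fm} lets us replace each $f_i$ by a continuous function on a nilfactor of its own transformation $T_i$, a device also found in \cite{cfh,frakuca}. These $d$ factors need not be related to one another. All that we retain is that $n\mapsto g_n(x)$ is now a nilsequence for almost every $x$. We then borrow the central idea of \cite{ah}, which has its roots in \cite{walsh}: split $f_0$ along the weighted averages of $(g_n)$, and slide the averaging window to $n$ so as to produce simpler correlations. Our contribution is the observation that, for pointwise nilsequences, \emph{both deep inputs of \cite{ah} can be replaced by the dominated convergence theorem}. This is the content of Proposition \ref{key}.

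Section 2 fixes notation and states the quoted results. Section 3 contains three lemmas and Proposition \ref{key}, from which Theorem \ref{intro} is deduced in Section 4.

\section{Preliminaries and Notation}
\subsection{Systems and averages}
\emph{Conventions.} Since \eqref{multi} is multilinear, it suffices to treat $f_0,\dots,f_d$ with values in $[-1,1]$. We assume this throughout, and all functions and sequences from now on are real. We may also take $X$ to be a Lebesgue space. Indeed, passing to the joint law of the countably many functions $T_1^{n_1}\cdots T_d^{n_d}f_i$, with the shift action, preserves both $a$ and the ergodicity assumptions. We call $(T_1,\dots,T_d)$ \emph{admissible} if it satisfies the hypotheses of Theorem \ref{intro}.

\medskip\noindent
\emph{Averages.} We write $\E_{n\in I}$ for the average over a finite interval $I\subset\Z$, and $[H]=\{1,\dots,H\}$. A limit as $|I|\to\infty$ is uniform in the position of $I$. Such a limit can be tested along sequences of intervals, so the dominated convergence theorem applies to it. Van der Corput's inequality (see \cite{pet}) states that a bounded sequence $(v_n)$ in a Hilbert space satisfies
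\begin{equation}\label{vdc}
\limsup_{|I|\to\infty}\|\E_{n\in I}v_n\|^2\le\limsup_{H\to\infty}\E_{h\in[H]}\limsup_{|I|\to\infty}\big|\E_{n\in I}\langle v_{n+h},v_n\rangle\big|.
\end{equation}

\subsection{Nilsequences}
Let $\cN_d$ be the set of $d$-step nilsequences, with $\cN_0$ the constants. It is preserved by shifts and by composition with continuous functions. It is also an algebra, because a product of $d$-step nilsystems is a $d$-step nilsystem. Let $\overline{\cN_d}$ be its closure in $\ell^\infty(\Z)$, and put
\[
\cM_d:=\{\psi+\lambda:\ \psi\in\overline{\cN_d},\ \lambda\text{ a nullsequence}\}.
\]
This vector space contains $\cM_{d-1}$ and is stable under multiplication by $\cN_d$. Our first quoted result is the existence of means.

\begin{theorem}[Lesigne \cite{lesigne}, Leibman \cite{leibman05}]\label{mean}
For every $\psi\in\cN_d$, the limit $\lim_{|I|\to\infty}\E_{n\in I}\psi(n)$ exists.
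\end{theorem}

\subsection{The Host--Kra seminorms and factors}
For $T$ ergodic and $f\in L^\infty(\mu)$, put
\begin{equation}\label{Q}
Q_0^T(f):=\int_Xf\,d\mu,\qquad Q_{k+1}^T(f):=\lim_{H\to\infty}\E_{h\in[H]}Q_k^T(f\cdot T^hf).
\end{equation}
The limits exist by the ergodic theorem, and for $k\geq1$ the number $Q_k^T(f)$ is the $2^k$-th power of the $k$-th Host--Kra seminorm of $f$ (Section 3 in \cite{hk}). Note that $Q_1^T(f)=(\int_X f\,d\mu)^2$ and $Q_k^T(Tf)=Q_k^T(f)$. Our second quoted result is the structure theorem.

\begin{theorem}[Lemma 4.3 and Theorem 10.1 in \cite{hk}]\label{structure}
Let $(X,\mathcal B,\mu,T)$ be ergodic and $d\in\N$. There is a factor $\mathcal Z_d(T)$ which is an inverse limit of $d$-step nilsystems and such that, for $f\in L^\infty(\mu)$, we have $Q_{d+1}^T(f)=0$ if and only if $\E[f\mid\mathcal Z_d(T)]=0$.
\end{theorem}

\section{Technical results}
\subsection{A seminorm estimate}
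The two lemmas of this subsection are known (see \cite{frakra} and \cite{fm}, respectively). We prove them directly from \eqref{Q}.

\begin{lemma}\label{same}
If $T$ and $S$ are ergodic and commute, then $Q_k^T=Q_k^S$ for all $k\ge0$.
\end{lemma}
\begin{proof}
For all $k\geq 0$, $M\in\N$ and $f\in L^\infty(\mu)$ we have
\begin{equation}\label{fejer}
Q_{k+1}^T(f)\le\E_{m,m'\in[M]}\,Q_k^T(S^mf\cdot S^{m'}f).
\end{equation}
For $k=0$ this is the Cauchy--Schwarz inequality for the function $\E_{m\in[M]}S^mf$. To pass from $k$ to $k+1$, apply \eqref{fejer} to $f\cdot T^hf$ and average over $h$.

Clearly $Q_0^T=Q_0^S$. If $Q_k^T=Q_k^S$, then the right side of \eqref{fejer} is the Fej\'er mean $\E_{m,m'\in[M]}Q_k^S(f\cdot S^{|m-m'|}f)$, which tends to the Ces\`aro limit $Q_{k+1}^S(f)$ as $M\to\infty$. Hence $Q_{k+1}^T\le Q_{k+1}^S$, and equality follows by symmetry.
\end{proof}

One identity drives both the next lemma and the proof of the theorem. Put
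\[
g_n:=\prod_{i=1}^dT_i^nf_i,\qquad f_{i,h}:=f_i\cdot T_i^hf_i,
\]
so that $a(n)=\langle f_0,g_n\rangle$ in $L^2(\mu)$. Composing with $T_1^{-n}$ gives
\begin{equation}\label{derived}
a_h(n):=\langle g_{n+h},g_n\rangle=\int_Xf_{1,h}\cdot\prod_{i=2}^d(T_iT_1^{-1})^nf_{i,h}\ d\mu.
\end{equation}
Thus $a_h$ is a multicorrelation sequence of the $(d-1)$-tuple $(T_2T_1^{-1},\dots,T_dT_1^{-1})$, and this tuple is admissible whenever $(T_1,\dots,T_d)$ is. For $d=1$, the sequence $a_h$ is constant.

\begin{lemma}\label{estimate}
If $(T_1,\dots,T_d)$ is admissible, then $\|a\|_2^{2^{d+1}}\le Q_{d+1}^{T_i}(f_i)$ for $1\le i\le d$.
\end{lemma}
\begin{proof}
We use induction on $d$, and relabel so that $i=d$. In $L^2(\mu\times\mu)$, the vectors $v_n=g_n\otimes g_n$ satisfy $\langle f_0\otimes f_0,v_n\rangle=a(n)^2$ and $\langle v_{n+h},v_n\rangle=a_h(n)^2$. By the Cauchy--Schwarz inequality and \eqref{vdc}, we get $\|a\|_2^4\le\limsup_{H}\E_{h\in[H]}\|a_h\|_2^2$. Jensen's inequality then gives
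\begin{equation}\label{step}
\|a\|_2^{2^{d+1}}\le\limsup_{H\to\infty}\E_{h\in[H]}\|a_h\|_2^{2^d}.
\end{equation}
Moreover, $\|a_h\|_2^{2^d}\le Q_d^{T_d}(f_{d,h})$. For $d=1$, both sides equal $(\int_X f_{1,h}\,d\mu)^2$. For $d\ge2$, apply the induction hypothesis to \eqref{derived}, and use Lemma \ref{same} to change $T_dT_1^{-1}$ into $T_d$. Inserting this bound in \eqref{step} and using \eqref{Q} finishes the proof.
\end{proof}

\subsection{A criterion for membership in $\cM_d$}
The following fact is standard (see \cite{leibman15}). We prove it by truncation, as one does for the sum of a $C^*$-subalgebra and a closed ideal.

\begin{lemma}\label{closed}
The space $\cM_d$ is closed in $\ell^\infty(\Z)$.
\end{lemma}
\begin{proof}
Let $u=\psi+\lambda\in\cM_d$. Truncating $\psi$ at $\pm\|u\|_\infty$ keeps it in $\overline{\cN_d}$ and does not increase any $|u(n)-\psi(n)|$. So the decomposition can be chosen with $\|\psi\|_\infty\le\|u\|_\infty$ and $\|\lambda\|_\infty\le2\|u\|_\infty$. Any element of the closure of $\cM_d$ is a sum $\sum_ju_j$ with $u_j\in\cM_d$ and $\sum_j\|u_j\|_\infty<\infty$. Decompose each $u_j=\psi_j+\lambda_j$ in this way. Then $\sum_j\psi_j$ and $\sum_j\lambda_j$ converge uniformly, to an element of $\overline{\cN_d}$ and to a nullsequence respectively.
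\end{proof}

We come to the main step. Its statement involves no transformations.

\begin{proposition}\label{key}
Let $g_n:X\to[-1,1]$, $n\in\Z$, be measurable functions such that
\begin{itemize}
\item[(i)] for almost every $x$, the sequence $n\mapsto g_n(x)$ is in $\cN_d$;
\item[(ii)] for every $h\in\N$, the sequence $n\mapsto\langle g_{n+h},g_n\rangle$ is in $\cM_d$.
\end{itemize}
Then for every $f\in L^2(\mu)$, the sequence $c_f(n):=\langle f,g_n\rangle$ is in $\cM_d$.
\end{proposition}
\begin{proof}
Since $\|c_f\|_\infty\le\|f\|_{L^2(\mu)}$, Lemma \ref{closed} shows that $V:=\{f:c_f\in\cM_d\}$ is a closed subspace of $L^2(\mu)$. We must prove that $V^\perp=\{0\}$.

Let $\psi\in\cN_d$. By (i) and Theorem \ref{mean}, the limit
\[
D_\psi:=\lim_{|I|\to\infty}\E_{m\in I}\,\psi(m)g_m
\]
exists almost everywhere, and hence in $L^2(\mu)$ by dominated convergence. Using the window $I=n+[H]$ at time $n$, we obtain
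\[
\sup_{n\in\Z}\big|\langle D_\psi,g_n\rangle-\E_{h\in[H]}\,\psi(n+h)\langle g_{n+h},g_n\rangle\big|
\le\sup_{|I|=H}\big\|D_\psi-\E_{m\in I}\,\psi(m)g_m\big\|_{L^2(\mu)},
\]
and the right side tends to $0$ as $H\to\infty$. By (ii), the finite average on the left belongs to $\cM_d$ as a function of $n$. Therefore $D_\psi\in V$, by Lemma \ref{closed}.

Now let $f\in V^\perp$. For every $\psi\in\cN_d$ we have
\[
\lim_{|I|\to\infty}\E_{n\in I}\,c_f(n)\psi(n)=\langle f,D_\psi\rangle=0.
\]
By (i), we may take $\psi(n)=g_n(x)$ for almost every $x$. A second use of dominated convergence gives
\[
\E_{n\in I}\,c_f(n)^2=\int_Xf(x)\ \E_{n\in I}\,c_f(n)g_n(x)\ d\mu(x)\longrightarrow0\qquad\text{as }|I|\to\infty.
\]
So $c_f$ is a nullsequence. In particular $f\in V$, and thus $f=0$.
\end{proof}

\section{The exact decomposition under ergodicity assumptions}
In the notation of Section 2, Theorem \ref{intro} reads as follows.

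\begin{theorem}
If $(T_1,\dots,T_d)$ is admissible, then the sequence \eqref{multi} belongs to $\cM_d$.
\end{theorem}
\begin{proof}
We use induction on $d$. For $d=0$ the sequence is constant, so let $d\ge1$.

By Theorem \ref{structure} and Lemma \ref{estimate}, the latter applied with $\frac12(f_i-\E[f_i\mid\mathcal Z_d(T_i)])$ as the $i$-th function, replacing $f_i$ by $\E[f_i\mid\mathcal Z_d(T_i)]$ changes $a$ by a nullsequence. Doing this for $i=1,\dots,d$ in turn, we may assume that each of these $f_i$ is $\mathcal Z_d(T_i)$-measurable.

Let $\varepsilon>0$. Since $\mathcal Z_d(T_i)$ is an inverse limit of $d$-step nilsystems, there are a factor map $\pi_i$ from $(X,T_i)$ to a $d$-step nilsystem $(Y_i,b_i)$ and a continuous function $\phi_i:Y_i\to[-1,1]$ with $\|f_i-\phi_i\circ\pi_i\|_{L^1(\mu)}\le\varepsilon$. Replacing $f_i$ by $\phi_i\circ\pi_i$ for $1\le i\le d$ changes every $a(n)$ by at most $d\varepsilon$. As $\cM_d$ is closed, we may therefore assume that $f_i=\phi_i\circ\pi_i$ for $1\le i\le d$.

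Now, for almost every $x$, the sequence
\[
g_n(x)=\prod_{i=1}^df_i(T_i^nx)=\prod_{i=1}^d\phi_i\big(b_i^n\pi_i(x)\big),\qquad n\in\Z,
\]
is in $\cN_d$. For every $h$, the sequence $n\mapsto\langle g_{n+h},g_n\rangle$ is in $\cM_{d-1}\subseteq\cM_d$, by \eqref{derived} and the induction hypothesis. Proposition \ref{key} shows that $a(n)=\langle f_0,g_n\rangle$ is in $\cM_d$.
\end{proof}

\begin{remark}
The ergodicity assumptions serve only to arrange condition (i) of Proposition \ref{key}. This condition is what makes the proof elementary, and we do not recover the results of \cite{leng} and \cite{ah} for general systems.
\end{remark}

\end{document}
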